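\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On the Obstructions to Gauging Pointed Modular Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two cohomology classes obstruct the gauging of a finite symmetry of a modular category. We study both for the pointed modular category of a metric group $(A,q)$. We compute the $H^4$-obstruction of an arbitrary categorical action as a Gauss sum, with no reference gauging. It follows that every global symmetry can be gauged when $|A|$ is odd. The $H^3$-obstruction was expected to vanish for all pointed modular categories. We show that it is nonzero for the full symmetry group whenever $A$ has $2$-rank at least $12$, and that this bound is optimal. We also decide its vanishing for all elementary abelian $2$-groups. For $n$ copies of the toric code it vanishes exactly when $n\le 5$.
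\end{abstract}

\maketitle

\section{Introduction}

The anyons of an abelian topological phase in two dimensions form a finite abelian group $A$, and their spins define a non-degenerate quadratic form $q$ on $A$. The corresponding modular category $\C(A,q)$ is pointed, and its global symmetries are the homomorphisms $G\to O(A,q)$. Gauging such a symmetry requires a $G$-crossed braided extension of $\C(A,q)$ \cite{BBCW,CGPW}. By the theory of Etingof, Nikshych and Ostrik \cite{ENO}, a class $O_3\in H^3(G;A)$ obstructs the existence of a categorical action. Once an action $\rho$ is chosen, a class $O_4(\rho)\in H^4(G;U(1))$ obstructs the extension.

Cui, Galindo, Plavnik and Wang \cite[Sec.~5]{CGPW} gave a formula for $O_4$. Their formula is relative: if one action is known to be gaugeable, it computes the obstruction of the other actions with the same permutation of anyons (see also \cite{BC}). They also showed that $O_3=0$ when $|A|$ is odd. The formula does not say whether a reference gauging exists, and it does not apply when there is none. Reference gaugings are known for permutation symmetries \cite{GJ}, and for $A$ a vector space over a field of odd prime order \cite{EG}.

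We remove the reference gauging for all pointed modular categories. Let $Q_\rho$ be the quadratic function given by the cocycle of \cite{CGPW}, and let $\xi$ be the normalized Gauss sum of $q$. Theorem~\ref{thm:H4} states that, for every closed oriented $4$-manifold $M$ over $\mathrm{B}G$,
\[
e^{-2\pi i\langle O_4(\rho),[M]\rangle}
=\frac{\xi^{-\sign M}}{\sqrt{|H^2(M;A)|}}\sum_{x\in H^2(M;A)}e^{2\pi i\langle Q_\rho(x),[M]\rangle}.
\]
This determines $O_4(\rho)$. The idea that the anomaly is the partition function of a four-dimensional theory comes from physics, and it was developed for general modular categories by Bulmash and Barkeshli \cite{BB} and by Ye and Zou \cite{YZ}. Our contribution is the closed formula and the proof that it equals the class of \cite{ENO}. As a consequence, every global symmetry can be gauged when $|A|$ is odd (Corollary~\ref{cor:odd}). This was expected by Etingof and Galindo \cite{EG}.

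When $|A|$ is even, we show that a reference gauging need not exist. An argument from anomaly inflow suggests that $O_3$ vanishes for every abelian theory \cite[Sec.~5.3]{BCH}. Orii \cite{Or} proved the vanishing for $G=\Z/2$, and records that neither a general proof nor a counterexample was known. We prove that $O_3\neq0$ for $G=O(A,q)$ whenever $\dim_{\F_2}A/2A\ge 12$ (Theorem~\ref{thm:H3}). The bound cannot be lowered. This follows from Theorem~\ref{thm:elem}, which decides the vanishing of $O_3$ for all elementary abelian $2$-groups. We do not classify the remaining metric groups of $2$-rank at most $11$.

Sec.~2 fixes notation and lists the known results that we use. Secs.~3 and 4 treat the two obstructions and are independent of each other. Sec.~5 contains the examples.

\section{Preliminaries}

We write phases additively and use the following notation.

$\T=\mathbb{R}/\Z$, \ $\ee(t)=e^{2\pi it}$, \ $\widehat A=\Hom(A,\T)$, \ $A[N]=\{a\in A: Na=0\}$.

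$(A,q)$: a finite abelian group with a quadratic form $q:A\to\T$. It is a \emph{metric group} if $b(a,a')=q(a+a')-q(a)-q(a')$ is non-degenerate.

$\xi=|A|^{-1/2}\sum_a\ee(q(a))$: the Gauss sum of a metric group, an eighth root of unity.

\subsection{Pointed braided categories}\label{sec:pointed}

The $2$-group of braided autoequivalences of $\C(A,q)$ has $\pi_0=O(A,q)$ and $\pi_1=\widehat A$, whether or not $q$ is degenerate \cite{JS}. A homomorphism $G\to O(A,q)$ lifts to a categorical action if and only if $O_3=0$, and the lifts then form a torsor over $H^2(G;\widehat A)$ \cite[Sec.~5.1]{CGPW}. We write $O_3(A,q)$ for the obstruction of the full group $O(A,q)$.

Actions can be pulled back. If $A'\to A$ is $G$-equivariant and preserves the forms, then $\C(A',q')$ is a fiber product of $\C(A,q)$ and $A'$ over $A$, so it inherits any $G$-action on $\C(A,q)$.

For $N$ a power of $2$ and $\alpha\in\{0,1\}$, we call $(\Z/N)^2$ with the form
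\[
q(x,y)=(\alpha x^2+xy+\alpha y^2)/N
\]
a \emph{plane}. For $N=2$ these are the toric code ($\alpha=0$) and the $3$-fermion theory ($\alpha=1$). Every metric $2$-group is an orthogonal sum of planes and cyclic groups, with at most two cyclic summands of each order \cite{Wa}, \cite[Sec.~1.8]{Ni}. A generator of a cyclic summand of order $m$ has $q=(\text{odd})/2m$.

\subsection{Crossed products}\label{sec:crossed}

If $G$ acts on $\C(A,q)$, the crossed product $\C(A,q)\rtimes G$ is pointed, with an associator class $\omega\in H^3(A\rtimes G;\T)$. This class is natural for equivariant functors and vanishes on $G$. Given $\Gamma\to G$ and a $1$-cocycle $\tau:\Gamma\to A$, let $\omega(\tau)\in H^3(\Gamma;\T)$ be the pullback of $\omega$ along $g\mapsto(\tau(g),g)$. We use two properties.
\begin{itemize}
\item If $\tau=\delta f$, that is $\tau(g)=gf-f$, then $\omega(\tau)=0$. Indeed, the map $g\mapsto(\tau(g),g)$ is then conjugate to $g\mapsto(0,g)$.
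\item Twisting the action by $y\in H^2(G;\widehat A)$ adds $y\cup\tau$ to $\omega(\tau)$.
\end{itemize}
For a generator $k$ of $\Z/n$, the cycle $\sum_{i=0}^{n-1}[k|k^i|k]$ represents a generator $[\Z/n]$ of $H_3(\Z/n)$.

\subsection{The universal $H^4$-obstruction}\label{sec:facts}

For a metric group, let $\X_A$ be the classifying space of the $2$-group above, and identify $\widehat A$ with $A$ by $b$. The class $O_4\in H^4(\X_A;\T)$ is the last $k$-invariant of the Picard $3$-group \cite{ENO}. An \emph{action over a space} $X$ is a map $\rho:X\to\X_A$. For $X=\mathrm{B}G$ this is a categorical action of $G$. The \emph{holonomy} of $\rho$ is the image of $\pi_1X$ in $O(A,q)$, and it makes $A$ a local system. We write $x\rhd\rho$ for the twist of $\rho$ by $x\in H^2(X;A)$. The following facts are known.

\begin{enumerate}
\item[(F1)] \cite[Sec.~8.7]{ENO}, \cite[Sec.~5]{CGPW}. We have
\[
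O_4(x\rhd\rho)=O_4(\rho)+Q_\rho(x),\qquad Q_\rho(x+y)=Q_\rho(x)+Q_\rho(y)+b(x\cup y).
\]
Here $Q_\rho:H^2(X;A)\to H^4(X;\T)$ is the Pontryagin--Whitehead function, given by the cocycle of \cite[Prop.~8]{CGPW}, whose sign convention we follow. That cocycle also makes sense for degenerate $q$, and it is natural for equivariant braided functors. For the trivial action it is the Pontryagin square of $q$. Suppose that $q(a)=\beta(a,a)$ for an invariant bicharacter $\beta$. Then there is a \emph{strict} action, in which all coherence data are trivial, and for it $Q(x)=\beta(x\cup x)$. For $q=0$ and the strict action twisted by $h\in H^2(X;\widehat A)$, we have $Q(x)=\pm h\cup x$.
\item[(F2)] $O_4$ is additive under Deligne products, since crossed extensions and their pentagon defects multiply.
\item[(F3)] If an action on a Drinfeld center $\mathcal Z(\mathcal F)$ is induced by tensor autoequivalences of $\mathcal F$, then $O_4=0$. The relative center of $\mathcal F\rtimes G$ is the required extension \cite{GNN}.
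\item[(F4)] \cite[Theorem 8.16]{ENO}. For finite $G$, the order of $O_4(\rho)$ divides $|A|^4$.
\end{enumerate}
Facts (F1)--(F3) are usually stated for finite groups. They are identities of cocycles, and their proofs hold for any discrete group. Every connected complex $X$ receives a map from some $\mathrm{B}\Gamma$ that is an isomorphism on cohomology with all local coefficients \cite{KT}. So (F1)--(F3) hold over any $X$.

\section{The $H^3$-Obstruction}

\begin{theorem}\label{thm:H3}
If $(A,q)$ is a metric group with $\dim_{\F_2}A/2A\ge12$, then $O_3(A,q)\ne0$. In particular, the full symmetry of $\C(A,q)$ cannot be gauged.
\end{theorem}

We will show that a categorical action gives a function on a cube $\{0,1\}^J$ which is $0$ at the origin and $1/2$ at every other vertex. Such a function has degree $J$. On the other hand, it is computed in a Heisenberg group, and this forces a smaller degree.

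\subsection{Eichler transformations}

Fix a power $N$ of $2$. For $a\in A$ and $x\in A[N]$, put $(a,x)=Nb(a,x)\in\Z/N$. If also $q(x)\in\frac1N\Z/\Z$, we call $x$ \emph{integral} and put $\nu(x)=Nq(x)\in\Z/N$. For orthogonal integral elements $u,x$ with $q(u)=0$, the Eichler transformation
\[
E(u,x)a=a+(a,u)x-(a,x)u-\nu(x)(a,u)u
\]
is an isometry. Suppose that $u,u'$ span an isotropic subgroup orthogonal to $x,x'$, all four being integral. Direct substitution gives
\begin{equation}\label{eq:rel}
\begin{aligned}
E(u,x)E(u,x')&=E(u,x+x'),\\
E(u+u',x)&=E(u,x)E(u',x)E(u,u')^{-\nu(x)},\\
E(u',x')E(u,x)E(u',x')^{-1}&=E(u,x)E(u,u')^{-(x,x')}.
\end{aligned}
\end{equation}

Let $B$ be an orthogonal summand of $A$ of one of the following two kinds.
\begin{itemize}
\item $B=\langle e\rangle$ is cyclic of order $N/2\ge2$. Put $s=1$ and $n=N/2$.
\item $B$ is a plane of exponent $N$. Let $e=(1,0)$, let $s$ exchange the coordinates, and put $n=2N$.
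\end{itemize}
In both cases all elements of $B$ are integral. We regard $O(B)$ as a subgroup of $O(A,q)$.

\begin{lem}\label{lem:half}
Let $\omega_B$ be the class of Sec.~\ref{sec:crossed} for any action of $O(B)$ on $\C(B)$. The homomorphism $\Z/n\to B\rtimes O(B)$ with $1\mapsto k=(e,s)$ pulls $\omega_B$ back to a class with value $1/2$ on $[\Z/n]$.
\end{lem}

\begin{proof}
For cyclic $B$, the value is the usual invariant $nq(e)=1/2$ of the associator.

For a plane, $\widehat B$ is an induced $\langle s\rangle$-module, so the action of $\langle s\rangle$ is unique. We may therefore compute in a model. Take the trivial associator and the braiding $(\alpha xx'+xy'+\alpha yy')/N$. Give $s$ the tensor structure $\psi((x,y),(x',y'))=xy'/N$, and trivialize $s^2$ by $\theta(x,y)=\pm xy/N$. The crossed product has associator
\[
\omega_B((a,g),(a',g'),(a'',g''))=\pm\psi_g(a',g'a'')\pm\theta_{g,g'}(a'').
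\]
We have $k^i=((\lceil i/2\rceil,\lfloor i/2\rfloor),s^i)$ and $\theta(e)=0$. In $\sum_i\omega_B(k,k^i,k)$ only odd $i$ contribute, and the sum is $\pm(1+\dots+N)/N=1/2$.
\end{proof}

Let $U\subset B^\perp$ be an isotropic subgroup that is free over $\Z/N$ with basis $u_1,\dots,u_J$. Let $\He$ be the group generated by the $E(u,x)$ with $u\in U$ and $x\in B+U$. Let $Z$ be its central subgroup generated by the $E(u,u')$ with $u,u'\in U$.

Every character of a subgroup of $B^\perp$ has the form $b(f,\cdot)$ with $f\in B^\perp$. Apply the elements of $\He$ to vectors $f_j\in B^\perp$ with $(f_j,u_l)=\delta_{jl}$. This shows that $Z$ is free over $\Z/N$ on the $E(u_j,u_l)$ with $j<l$, and that each element of $\He$ is uniquely a product $\prod_jE(u_j,x_j)\cdot\gamma$ with $x_j\in B$ and $\gamma\in Z$. Put
\[
G_0=\He\rtimes O(B),\qquad A_0=B\oplus U.
\]
The group $G_0$ preserves $A_0$, fixes $U$ pointwise, and centralizes $Z$. The group $Z$ acts trivially on $A_0$.

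By \eqref{eq:rel}, setting $u_j=0$ defines an endomorphism $p_j$ of the pair $(G_0,A_0)$. The $p_j$ are commuting idempotents. Hence $\Delta=\prod_j(1-p_j)$ is an idempotent on $H_2(G_0;A_0)$. It is the projection onto the top cross-effect in the sense of Eilenberg and Mac Lane.

For commuting elements $g,h$ that fix $a$, let $(g\wedge h)\otimes a$ be the class of the cycle $([g|h]-[h|g])\otimes a$. It is invariant under conjugation and additive in each variable, as long as it is defined.

\begin{lem}\label{lem:tori}
If $J=4$, then $\Delta H_2(G_0;A_0)$ lies in the subgroup generated by the classes
\[
(g\wedge\gamma)\otimes u\quad\text{and}\quad(\gamma\wedge\gamma')\otimes x,\qquad g\in\He,\ \ \gamma,\gamma'\in Z,\ \ u\in U,\ \ x\in B.
\]
\end{lem}

\begin{proof}
Consider the spectral sequence $E^2_{ij}=H_i(W;H_j(Z;A_0))$, where $W=G_0/Z=B^4\rtimes O(B)$. The $p_j$ act on it, and taking the image of $\Delta$ is exact. Moreover, $\Delta$ kills any term that involves at most three of the four indices. By the K\"unneth formula, $H_i(B^4)$ with trivial coefficients is a sum of terms involving at most $i$ indices. The groups $Z$, $U$, $B$ are sums of terms involving $2$, $1$, $0$ indices respectively.

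It follows that $\Delta$ kills $H_2(W;U)$ and $H_2(W;B)$, and hence $E^2_{20}$. It kills $H_1(W;Z\otimes B)$ and $H_1(O(B))\otimes Z\otimes U$. So $\Delta E^2_{11}$ lies in the image of $B^4\otimes Z\otimes U$, whose generators are represented by the classes $(g\wedge\gamma)\otimes u$. Finally, $\Delta$ kills $\operatorname{Tor}(Z,A_0)$, so $\Delta E^2_{02}$ lies in the image of $\Lambda^2Z\otimes A_0$.
\end{proof}

\subsection{A criterion}

We say that $U$ has $k$ \emph{spare vectors} if there are $k$ integral elements of $B^\perp$, orthogonal to $U$, which together with $U$ generate a group $(\Z/N)^{J+k}$.

\begin{prop}\label{prop:crit}
We have $O_3(A,q)\neq0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $J=4$ and $U$ has a spare vector.
\item[(b)] $J=4$, $N=2$, and $B$ is the $3$-fermion plane.
\item[(c)] $J=3$, $N\ge4$, $B$ is a plane, and $U$ has two spare vectors.
\end{enumerate}
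\end{prop}

\begin{proof}
Suppose that $O(A,q)$ acts on $\C(A,q)$. Let $G_1\supset G_0$ be the group of isometries that preserve $A_0$ and fix $U$ pointwise. The projection $\pi:A_0\to B$ preserves $q$ and is equivariant along the retraction $G_1\to O(B)$.

There are two actions of $G_1$ on $\C(A_0)$. One is the restriction of the given action. The other is the pullback along $\pi$ of the given action of $O(B)$ on $\C(B)$. They differ by a class $y\in H^2(G_1;\widehat{A_0})$, which restricts to zero in $H^2(O(B);\widehat B)$. Let $\Gamma\to G_1$ be a homomorphism, and let $f\in A$ be such that $\tau=\delta f$ takes values in $A_0$. By Sec.~\ref{sec:crossed},
\begin{equation}\label{eq:key}
\omega_B(\pi\tau)+y\cup\tau=0\quad\text{in }H^3(\Gamma;\T).
\end{equation}

For $S\subset\{1,\dots,J\}$, put $u_S=\sum_{j\in S}u_j$ and $g_S=E(u_S,e)s$. Then $g_S^n=1$ by \eqref{eq:rel}. Let $\Z/n$ act through $g_S$. There is a $1$-cocycle $\tau_S:\Z/n\to A_0$ with
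\[
\tau_S(1)=e-\nu(e)u_S.
\]
For $S=\emptyset$ this holds because $\sum_{i<n}s^ie=0$. For $S\neq\emptyset$ we have $\tau_S=\delta f$, where $f\in B^\perp$ satisfies $(f,u_S)=1$.

Let $\zeta_S\in H_2(G_0;A_0)$ be the image of $\tau_S\cap[\Z/n]$. Then $\langle y,\zeta_\emptyset\rangle=0$. By \eqref{eq:key} and Lemma~\ref{lem:half}, $\langle y,\zeta_S\rangle=1/2$ for $S\ne\emptyset$. Since $p_j\zeta_S=\zeta_{S\setminus\{j\}}$, we obtain
\begin{equation}\label{eq:half}
\langle y,\Delta\zeta_{\{1,\dots,J\}}\rangle=\sum_S(-1)^{J-|S|}\langle y,\zeta_S\rangle=\frac12 .
\end{equation}
In each case we show that the left side is zero.

\smallskip
\emph{Case (a).} Let $u'$ be spare, and choose $f'\in B^\perp$ orthogonal to $U$ with $(f',u')=1$. The group $G_0$ fixes $u'$ and $f'$. For $u\in U$, the element $\varepsilon=E(u,u')$ lies in $G_1$, commutes with $G_0$, and satisfies $\varepsilon f'-f'=-u$. Apply \eqref{eq:key} to $f'$ and to $\Gamma=\Z^3$, with generators mapping to $\varepsilon,g,\gamma$. The first term vanishes, and evaluation on the fundamental class gives
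\begin{equation}\label{eq:u}
\langle y,(g\wedge\gamma)\otimes u\rangle=0\qquad(g\in\He,\ \gamma\in Z,\ u\in U).
\end{equation}

Next let the generators of $\Z^3$ map to $g=E(u_1,x),\gamma,\gamma'$, and take $f\in B^\perp$ with $(f,u_1)=1$. Then $\tau(g)=x-\nu(x)u_1$, while $\tau(\gamma),\tau(\gamma')\in U$. The map $\Z^3\to B\rtimes O(B)$ factors through $\Z$, so the first term of \eqref{eq:key} again vanishes. Thus $y$ kills the class
\[
(\gamma\wedge\gamma')\otimes\tau(g)\ \pm\ (g\wedge\gamma')\otimes\tau(\gamma)\ \pm\ (g\wedge\gamma)\otimes\tau(\gamma').
\]
By \eqref{eq:u}, it kills $(\gamma\wedge\gamma')\otimes x$. Now Lemma~\ref{lem:tori} contradicts \eqref{eq:half}.

\smallskip
\emph{Case (b).} There is $r\in O(B)$ of order $3$, and $r-1$ is invertible on $B$. The class $(\gamma\wedge\gamma')\otimes x$ is unchanged by $x\mapsto rx$, so it is always zero. The element $E(u,(r-1)x)$ is a commutator in $G_0$, and $Z=[\He,\He]$. Hence $\He\subset[G_0,G_0]$. Since $g\mapsto(g\wedge\gamma)\otimes u$ is a homomorphism on $G_0$, it vanishes on $\He$. Again Lemma~\ref{lem:tori} contradicts \eqref{eq:half}.

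\smallskip
\emph{Case (c).} We first show that $y$ maps to zero in $H^2(G_0;\widehat U)$. Fix $u=u_j$, and let $y_u\in H^2(G_1;\Z/N)$ be obtained by evaluating $y$ at $u$. Let $u',u''$ be the spare vectors, and put $\varepsilon'=E(u,u')$ and $\varepsilon''=E(u,u'')$. These commute with each other and with $G_0$.

Choose $f''\in B^\perp$ orthogonal to $U$ and $u'$, with $(f'',u'')=1$. As in \eqref{eq:u}, applying \eqref{eq:key} to $f''$ and the triple $\varepsilon'',g,\varepsilon'$ gives $\langle y,(g\wedge\varepsilon')\otimes u\rangle=0$ for all $g\in G_0$. So lifts of $g$ and $\varepsilon'$ commute in the central extension defined by $y_u$. On $G_0\times\langle\varepsilon'\rangle=G_0\times\Z/N$ we can therefore write $y_u=y_0+y_1$, with the two terms pulled back from the two factors.

Now apply \eqref{eq:key} to this product and to $f'$ as in case (a). We get $(y_0+y_1)\cup t=0$ with coefficients in $\T$, where $t\in H^1(\Z/N;\Z/N)$ is the identity. Restricting to $\Z/N$ gives $y_1\cup t=0$, so $y_0\cup t=0$. By the K\"unneth formula, $H^2(G_0;H^1(\Z/N;\T))$ is a direct summand of $H^3(G_0\times\Z/N;\T)$. Hence $y_0=0$, as claimed.

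So $y|_{G_0}$ comes from an extension of $G_0$ by $\widehat B$, and $\langle y,\zeta_S\rangle=\pm\tilde g_S^{\,2N}(e)$ for any lift $\tilde g_S$ of $g_S$. We have $g_S^2=E(u_S,v)$ with $v=e+se$. Restrict the extension to $\He$ and evaluate at $e$. This gives a central extension $\tilde\He$ of $\He$ by $\Z/N$, of nilpotency class at most $3$. Let $P(S)\in\Z/N$ be the $N$-th power of any lift of $E(u_S,v)$. It remains to show that $\sum_S(-1)^{|S|}P(S)=0$.

Commutators of lifts define a bimultiplicative map $\lambda:Z\times\He\to\Z/N$. Since $Z=[\He,\He]$, the preimage of $Z$ in $\tilde\He$ is abelian. Put $h_j=E(u_j,v)$ and $\gamma_{jl}=E(u_j,u_l)^{-\nu(v)}$. By \eqref{eq:rel},
\[
E(u_S,v)=\prod_{j\in S}h_j\prod_{j<l\in S}\gamma_{jl},\qquad [h_j,h_l]=\gamma_{jl}^{\pm2},
\]
with a sign independent of $j,l$. In a group of class $3$,
\[
(gh)^N=g^Nh^N[h,g]^{\binom N2}[[h,g],g]^{\binom N3}[[h,g],h]^{(N-1)N(2N-1)/6}.
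\]
The last three exponents are divisible by $N/2$. In the subgroup generated by lifts of the $h_j$, all triple commutators lie in $2\Z/N$. So in that subgroup the last two factors are trivial, and $[h,g]^{N/2}$ is bimultiplicative. It follows that
\[
P(S)=\sum_{j\in S}P_j+\sum_{j<l\in S}P_{jl}+\frac N2\sum_{j<l\in S}\ \sum_{m\in S}\lambda(\gamma_{jl},h_m)
\]
for constants $P_j$ and $P_{jl}$. The alternating sum over $S$ is therefore $\frac N2\Lambda$, where
\[
\Lambda=\lambda(\gamma_{12},h_3)-\lambda(\gamma_{13},h_2)+\lambda(\gamma_{23},h_1).
\]
The Hall--Witt identity for lifts of $h_1,h_2,h_3$ gives $2\Lambda=0$. Since $4\mid N$, the element $\Lambda$ is even, and $\frac N2\Lambda=0$. This contradicts \eqref{eq:half}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H3}}

We may assume that $A$ is a $2$-group. Decompose it as in Sec.~\ref{sec:pointed}, and let $m$ be the smallest exponent of a summand.

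We use the following observation. Let $A'$ be a subgroup of $A$ and choose a basis of $A'[N]$. The form $2Nq$ on $A'[N]$ lifts to a $\Z_2$-valued quadratic form $\tilde q$ with even cross terms, on a lattice $L$ over the $2$-adic integers that maps onto $A'[N]$. The function $\tilde q\bmod2$ is linear, and vectors with even $\tilde q$ have integral images. Every quadratic form over $\Q_2$ in five variables has a nontrivial zero. So if $\operatorname{rank}L\ge2J+3$, then $L$ has a primitive sublattice $L_0$ of rank $J$ on which $\tilde q=0$.

\emph{Some summand $B$ is a plane of exponent $m=2$.} Take $N=2$. The $\F_2$-space $B^\perp[2]$ has dimension at least $10$, so it has a $5$-dimensional subspace on which $b=0$. On this subspace $q$ is additive, with values in $\frac12\Z/\Z$. A hyperplane in the kernel of $q$ is a group $U$ with $J=4$ and a spare vector. Apply Proposition~\ref{prop:crit}(a).

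\emph{Some summand $B$ is a plane of exponent $m\ge4$.} Take $N=m$ and $A'=B^\perp$. Then $A'[N]$ is free over $\Z/N$ of rank at least $10$. Let $U$ be the image of a sublattice $L_0$ of rank $3$. The orthogonal complement of $L_0$ is primitive of rank at least $7$. Its vectors with even $\tilde q$ span a subspace of $L/2L$ of dimension at least $6$. So $U$ has two spare vectors, and Proposition~\ref{prop:crit}(c) applies.

\emph{All summands of exponent $m$ are cyclic.} There are one or two of them. Let $B$ be one, and take $N=2m$ and $A'=B^\perp$. Then $\operatorname{rank}L\ge11$, so we can take $L_0$ of rank $4$. Let $L'\subset L$ correspond to the summands of exponent at least $N$. It has rank at least $10$.

If there is a second summand of order $m$, then $L=\Z_2\oplus L'$ and $\tilde q(t,x)=2ct^2+\tilde q(x)$ with $c$ odd. A zero $(t,x)$ with $x\in2L'$ must have $t$ even. So, whether or not there is a second summand, $L_0/2L_0$ projects injectively to $L'/2L'$. Hence the image $U$ of $L_0$ is free over $\Z/N$ of rank $4$.

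The vectors of $L'$ orthogonal to $L_0$ form a primitive sublattice of rank at least $6$. Those with even $\tilde q$ span a subspace of $L'/2L'$ of dimension at least $5$. One of them lies outside the projection of $L_0/2L_0$, and its image is a spare vector. Apply Proposition~\ref{prop:crit}(a). \qed

\section{The $H^4$-Obstruction}

Let $(A,q)$ be a metric group and $\rho$ an action over a closed oriented $4$-manifold $M$. We identify classes in $H^4(M;\T)$ with their values on $[M]$. By Poincar\'e duality, $Q_\rho$ is a non-degenerate quadratic function on $H^2(M;A)$. Its Gauss sum
\[
\G(M,\rho)=|H^2(M;A)|^{-1/2}\sum_{x\in H^2(M;A)}\ee(Q_\rho(x))
\]
therefore has absolute value $1$.

\begin{theorem}\label{thm:H4}
For every such $M$ and $\rho$,
\[
\ee(-O_4(\rho))=\xi^{-\sign M}\,\G(M,\rho).
\]
In particular, a categorical action of a finite group $G$ on $\C(A,q)$ can be gauged if and only if $\G(M,\rho)=\xi^{\sign M}$ for all closed oriented $4$-manifolds $M\to\mathrm{B}G$.
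\end{theorem}

The second statement follows from the first, because $H^4(G;\T)=\Hom(H_4(G),\T)$ and every class in $H_4(G)$ is represented by a manifold. We must show that
\[
\D(M,\rho)=\ee(O_4(\rho))\,\G(M,\rho)\,\xi^{-\sign M}
\]
equals $1$. We will use an elementary fact several times. If a quadratic function $Q$ on a finite abelian group $V$ vanishes on a subgroup $I$, then averaging over translations by $I$ gives
\begin{equation}\label{eq:avg}
\sum_{x\in V}\ee(Q(x))=\sum_{x\in I^\perp}\ee(Q(x)).
\end{equation}

\subsection{Invariance properties}

\begin{lem}\label{lem:formal}
The number $\D(M,\rho)$ is multiplicative under Deligne products and is unchanged by twisting $\rho$. It defines a character of $H_4(\X_A)$, evaluated on $\rho_*[M]$. It equals $1$ if the holonomy is trivial.
\end{lem}

\begin{proof}
Multiplicativity follows from (F2). By (F1), $Q_{y\rhd\rho}(x)=Q_\rho(x+y)-Q_\rho(y)$. So twisting by $y$ multiplies $\G$ by $\ee(-Q_\rho(y))$ and multiplies $\ee(O_4)$ by the inverse.

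Suppose that $(M,\rho)$ bounds $W$. The image of $H^2(W;A)$ in $H^2(M;A)$ is its own orthogonal complement, and $Q_\rho$ vanishes on it. By \eqref{eq:avg}, $\G=1$. Thus $\D$ is a character of the oriented bordism group $\Omega_4(\X_A)=\Z\oplus H_4(\X_A)$. The summand $\Z$ is generated by $\mathbb{CP}^2$ with the trivial action, where $\G=\xi$ and $\D=1$. Finally, an action with trivial holonomy is a twist of the trivial action.
\end{proof}

The next lemma is related to the compatibility of gauging with anyon condensation \cite{BJLP}. In general there is an obstruction to condensing equivariantly. The point is that, over a $4$-manifold, a twist always removes it.

\begin{lem}\label{lem:condense}
Let $K\subset A$ be an isotropic subgroup preserved by the holonomy, and let $\bar A=K^\perp/K$. There is an action $\bar\rho$ on $\C(\bar A)$ over $M$, with the induced holonomy, such that $\D(M,\rho)=\D(M,\bar\rho)$.
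\end{lem}

\begin{proof}
Let $I$ be the image of $H^2(M;K)$ in $H^2(M;A)$. The function $Q_\rho$ is additive on $I$. By non-degeneracy there is $y$ with $Q_\rho(x)+b(x\cup y)=0$ for all $x\in I$. Replacing $\rho$ by $y\rhd\rho$, we may assume that $Q_\rho$ vanishes on $I$.

The restriction of $\rho$ to $\C(K)$ is the strict action twisted by some $h\in H^2(M;\widehat K)$. By (F1), $h\cup x=0$ for all $x\in H^2(M;K)$. So $h=0$ by Poincar\'e duality. Hence the group algebra $R$ of $K$ is an equivariant \'etale algebra in $\C=\C(A,q)$. We obtain an action on the fusion category $\C_R$ of $R$-modules, and an action $\bar\rho$ on its subcategory $\C(\bar A)$ of local modules.

The canonical equivalence $\mathcal Z(\C_R)\simeq\C\boxtimes\C(\bar A)^{\mathrm{rev}}$ of \cite[Corollary 3.30]{DMNO} is equivariant. By (F2) and (F3), $O_4(\rho)+O_4(\bar\rho^{\,\mathrm{rev}})=0$. The same argument for $\bar A$ and its zero subgroup gives $O_4(\bar\rho)+O_4(\bar\rho^{\,\mathrm{rev}})=0$. So $O_4(\rho)=O_4(\bar\rho)$. The groups $A$ and $\bar A$ have the same $\xi$ by \eqref{eq:avg}.

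It remains to compare the Gauss sums. Consider the maps
\[
H^2(M;A)\xleftarrow{\ i\ }H^2(M;K^\perp)\xrightarrow{\ p\ }H^2(M;\bar A).
\]
Naturality in (F1) gives $Q_\rho\circ i=Q_{\bar\rho}\circ p$. By duality, $I^\perp$ is the kernel of $H^2(M;A)\to H^2(M;A/K^\perp)$, which is the image of $i$.

The function $Q_{\bar\rho}$ vanishes on $\bar I=p(\ker i)$. This subgroup is the image of the connecting map $H^1(M;A/K^\perp)\to H^2(M;\bar A)$. That map is adjoint, up to sign, to the connecting map $H^2(M;\bar A)\to H^3(M;K)$. So $\bar I^\perp$ is the image of $p$.

By \eqref{eq:avg}, both $\G(M,\rho)$ and $\G(M,\bar\rho)$ are positive multiples of $\sum_x\ee(Q_\rho(ix))$. Both have absolute value $1$, so they are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H4}}

\emph{Reduction to $2$-group holonomy.} Write $2|A|-1$ as a sum of four squares. Multiplication by the corresponding integral quaternion is an equivariant isometry $(A,q)^4\cong(A,-q)^4$. So $(A,q)^8$ has an invariant isotropic subgroup $K$ with $K^\perp=K$. By Lemmas~\ref{lem:formal} and \ref{lem:condense}, $\D^8=1$.

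Passing to a cover of $M$ of degree $d$ raises $\D$ to the power $d$. A Sylow $2$-subgroup of $O(A,q)$ defines a cover of odd degree. We may therefore assume that the holonomy is a $2$-group $P$. By multiplicativity, we may also assume that $A$ is an $\ell$-group for a prime $\ell$.

\emph{The case $\ell=2$.} We use induction on $|A|$. If $A\ne0$, there is a $P$-fixed element $u$ of order $2$. If $q(u)=0$, apply Lemma~\ref{lem:condense}. If $q(u)=\pm1/4$, then $\langle u\rangle$ is an orthogonal summand with trivial holonomy, and Lemma~\ref{lem:formal} applies. So we may assume that every fixed element of order $2$ has $q=1/2$. Two distinct such elements span a $3$-fermion summand with trivial holonomy. So we may also assume that $u$ is the only one.

We claim that $u^\perp=\langle u\rangle$. Otherwise, choose $v\in u^\perp$ whose image in $u^\perp/\langle u\rangle$ is fixed and has order $2$. Since $q(v+u)\neq q(v)$, the element $v$ is itself fixed. The uniqueness of $u$ forces $2v=u$. But then $b(v,u)=4q(v)=q(u)=1/2$, which contradicts $v\in u^\perp$.

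Hence $|A|=4$ and $|P|\le2$. The group $P$ acts categorically (compare \cite{Or}). Indeed, $H_3(P;A)$ is a quotient of $A^P$, so $O_3$ is detected on $\C(A^P)$, where the trivial action is available. After a twist, $\rho$ factors through $\mathrm{B}P$. Since $H_4(P)=0$, we get $\D=1$.

\emph{The case of odd $\ell$.} If $A$ has exponent $\ell^k$ with $k\geq2$, then $\ell^{k-1}A$ is invariant and isotropic. By Lemma~\ref{lem:condense}, we may assume that $A$ is a vector space over $\F_\ell$. After a twist, $\rho$ is pulled back from the strict action of $P$ for $\beta=b/2$. By (F4), $O_4=0$ for every such action, since $P$ is a $2$-group.

A Sylow $2$-subgroup of $O(A,q)$ permutes the summands of an orthogonal decomposition of $A$ into subspaces of dimension at most $2$ \cite{CF}. So $A$ is an orthogonal sum of modules induced from modules $V$ of dimension at most $2$. Let $M'\to M$ be the cover corresponding to one such induction. Shapiro's lemma identifies $H^2(M;\operatorname{Ind}V)$ with $H^2(M';V)$, together with the forms $\beta(x\cup x)$. The signature is multiplicative in covers. So the value of $\D$ for $\operatorname{Ind}V$ over $M$ equals its value for $V$ over $M'$.

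We are reduced to $\dim A\le2$. If $\dim A=1$, then $|P|\le 2$ and $H_4(P)=0$. If $\dim A=2$, we may enlarge $P$ to a dihedral $2$-group. Then $H^4(P;\T)=H^5(P;\Z)$ has exponent $2$ and is detected on Klein four-subgroups \cite{Ha}. Such a subgroup splits $A$ into invariant orthogonal lines, and the case $\dim A=1$ applies. \qed

\begin{cor}\label{cor:odd}
Let $|A|$ be odd and put $\beta=b/2$. Every global symmetry $G\to O(A,q)$ of $\C(A,q)$ by a finite group can be gauged. More precisely, the twist of the strict action by $x\in H^2(G;A)$ has $O_4=\beta(x\cup x)$.
\end{cor}

\begin{proof}
For the strict action, $Q(x)=\beta(x\cup x)$ is a non-degenerate quadratic form on $H^2(M;A)$. So $\G$ is an eighth root of unity, and Theorem~\ref{thm:H4} gives $8O_4=0$. By (F4), $O_4=0$. The formula for the twists follows from (F1).
\end{proof}

\section{Examples}

\subsection{Elementary abelian $2$-groups}

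Let $A=\F_2^r$ and write $\xi=\ee(c/8)$, so that $c\in\Z/8$ is the central charge. Call $q$ \emph{even} if its values lie in $\frac12\Z/\Z$. In that case $c=0$ for plus type and $c=4$ for minus type. The metric group is determined by $r$, $c$ and the parity of $q$ \cite{Ni}.

\begin{theorem}\label{thm:elem}
For $A=\F_2^r$, we have $O_3(A,q)=0$ if and only if one of the following holds:
\[
r\le9;\qquad r=10\ \text{ and }\ c\ne4;\qquad r=11\ \text{ and }\ c=\pm1.
\]
In particular, the bound $12$ in Theorem~\ref{thm:H3} is optimal.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:H3} covers $r\ge12$. Suppose that $r=10$ and $c=4$. Then $A$ is the sum of a $3$-fermion plane, three toric codes, and either a fourth toric code or a pair of semions with $q=1/4$ and $q=-1/4$. In both cases the complement of the first plane contains an isotropic $\F_2^4$. Proposition~\ref{prop:crit}(b) gives $O_3\neq0$.

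For the converse we use the vertex operator algebra $V^+_{\sqrt2E_8}$. Its modules form the pointed modular category of the $10$-dimensional even form of plus type. Its automorphism group is $O^+(10,2)$ and induces the full orthogonal group on the simple modules \cite{Gr,Sh1,Sh2}. Twisting modules by automorphisms is a categorical action, so $O_3=0$ for this form. Every even form of dimension at most $8$ is an orthogonal summand of it, and so also has $O_3=0$. This settles the even forms.

Suppose that $q$ is not even. Define $\chi(a)\in\{0,1\}$ and $w\in A$ by $b(a,a)=\chi(a)/2=b(a,w)$. Both are invariant under $O(A,q)$, and $\chi(w)\equiv r\bmod 2$.

If $r$ is odd, then $A=w^\perp\perp\langle w\rangle$ and $O(A,q)=O(w^\perp)$. The form on $w^\perp$ is even, with central charge $c\pm1$. The two obstructions vanish together, which gives the statement for odd $r$.

If $r$ is even, the forms $q_\pm=q\mp\chi/4$ are even, non-degenerate, and invariant under $O(A,q)$. The map $a\mapsto(a,\chi(a))$ is an equivariant isometric embedding of $(A,q)$ into the sum of $(A,q_\pm)$ and a semion with trivial action. So $O_3(A,q)=0$ whenever $O_3(A,q_+)=0$ or $O_3(A,q_-)=0$. This covers $r\le8$. The Gauss sums of $q_\pm$ are $\operatorname{Re}\xi\pm\operatorname{Im}\xi$. So one of the two forms has plus type if $c\ne4$, which covers $r=10$.
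\end{proof}

\subsection{Stacks of identical layers}

By Theorem~\ref{thm:elem}, the full symmetry group $O^+(2n,2)$ of $n$ toric codes acts categorically if and only if $n\le5$. For the $3$-fermion theory $SO(8)_1$, whose $S_3$ symmetry is gauged in \cite{CGPW}, the full symmetry group of $n$ copies acts categorically if and only if $n\le4$. For arbitrary layers, Theorem~\ref{thm:H3} and Corollary~\ref{cor:odd} give the following dichotomy.

\begin{cor}
Let $\mathcal B=\C(A,q)$ be a pointed modular category. If $|A|$ is odd, then the full symmetry of $\mathcal B^{\boxtimes n}$ can be gauged for every $n$. If $|A|$ is even, then it cannot be gauged for any $n\ge12$. \qed
\end{cor}

\begin{thebibliography}{DMNO}

\bibitem[BB]{BB} D. Bulmash and M. Barkeshli, \emph{Absolute anomalies in (2+1)D symmetry-enriched topological states and exact (3+1)D constructions}, arXiv:2003.11553.

\bibitem[BBCW]{BBCW} M. Barkeshli, P. Bonderson, M. Cheng and Z. Wang, \emph{Symmetry fractionalization, defects, and gauging of topological phases}, Phys. Rev. B 100 (2019), 115147.

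\bibitem[BC]{BC} M. Barkeshli and M. Cheng, \emph{Relative anomalies in (2+1)D symmetry enriched topological states}, SciPost Phys. 8 (2020), 028.

\bibitem[BCH]{BCH} F. Benini, C. C\'ordova and P.-S. Hsin, \emph{On 2-group global symmetries and their anomalies}, JHEP 03 (2019), 118.

\bibitem[BJLP]{BJLP} M. Bischoff, C. Jones, Y.-M. Lu and D. Penneys, \emph{Spontaneous symmetry breaking from anyon condensation}, arXiv:1811.00434.

\bibitem[CF]{CF} R. Carter and P. Fong, \emph{The Sylow 2-subgroups of the finite classical groups}, J. Algebra 1 (1964), 139--151.

\bibitem[CGPW]{CGPW} S. X. Cui, C. Galindo, J. Y. Plavnik and Z. Wang, \emph{On gauging symmetry of modular categories}, Comm. Math. Phys. 348 (2016), 1043--1064.

\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013), 135--177.

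\bibitem[EG]{EG} P. Etingof and C. Galindo, \emph{Reflection fusion categories}, arXiv:1803.05568.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{Fusion categories and homotopy theory}, with an appendix by E. Meir, Quantum Topol. 1 (2010), 209--273.

\bibitem[GJ]{GJ} T. Gannon and C. Jones, \emph{Vanishing of categorical obstructions for permutation orbifolds}, arXiv:1804.08343.

\bibitem[GNN]{GNN} S. Gelaki, D. Naidu and D. Nikshych, \emph{Centers of graded fusion categories}, Algebra Number Theory 3 (2009), 959--990.

\bibitem[Gr]{Gr} R. L. Griess, Jr., \emph{A vertex operator algebra related to $E_8$ with automorphism group $O^+(10,2)$}, in The Monster and Lie Algebras, de Gruyter, 1998.

\bibitem[Ha]{Ha} D. Handel, \emph{On products in the cohomology of the dihedral groups}, T\^ohoku Math. J. 45 (1993), 13--42.

\bibitem[JS]{JS} A. Joyal and R. Street, \emph{Braided tensor categories}, Adv. Math. 102 (1993), 20--78.

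\bibitem[KT]{KT} D. M. Kan and W. P. Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976), 253--258.

\bibitem[Ni]{Ni} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem[Or]{Or} I. Orii, \emph{Vanishing of the $H^3$ obstruction for time-reversal symmetry in (2+1)D abelian bosonic TQFTs}, arXiv:2509.07368.

\bibitem[Sh1]{Sh1} H. Shimakura, \emph{The automorphism group of the vertex operator algebra $V_L^+$ for an even lattice $L$ without roots}, J. Algebra 280 (2004), 29--57.

\bibitem[Sh2]{Sh2} H. Shimakura, \emph{An $E_8$-approach to the moonshine vertex operator algebra}, arXiv:1009.4752.

\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Quadratic forms on finite groups, and related topics}, Topology 2 (1963), 281--298.

\bibitem[YZ]{YZ} W. Ye and L. Zou, \emph{Anomaly of (2+1)-dimensional symmetry-enriched topological order from (3+1)-dimensional topological quantum field theory}, SciPost Phys. 15 (2023), 004.

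\end{thebibliography}

\end{document}
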